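\documentclass{amsart}
\calclayout
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Matroid invariance of superspace power ideals}
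\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hilbert series of the $k$th superspace zonotopal algebra of a hyperplane arrangement for every $k\ge -1$, extending the formulas of Rhoades, Tewari, and Wilson for $k=0$ and of Crowley and Larson for $k=-1$. More generally, we determine exactly when the $k$th zonotopal algebra in $b$ sets of commuting variables and $m$ sets of anticommuting variables has a Hilbert series which depends only on the matroid. For $b\ge1$, this happens if and only if $b=1$ and either $k\ge m-1$, or $k=m-2$ and $m\le 2$. We give a formula in each of these cases. The proofs use the cohomology of the Schur functors of a vector bundle on the augmented wonderful variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,\dotsc,x_n$ be linear forms which span the dual of an $r$-dimensional complex vector space $L$. We allow zero and repeated forms, and we call this data the arrangement $L$. Its matroid has ground set $E=\{1,\dotsc,n\}$ and rank function $\rk$. For $v\in L$, let $\rho(v)$ be the number of $i$ with $x_i(v)\ne0$.

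Fix $b,m\ge0$, not both zero, and consider the ring
$$\Psi_L^{b|m}=(\Sym L)^{\otimes b}\otimes(\wedge^\bullet L)^{\otimes m}$$
of polynomials in $b$ commuting and $m$ anticommuting copies of $L$. Let $\mm_v$ be the ideal generated by the $b+m$ copies of a vector $v$. For $k\in\mathbb Z$, set
$$\cZ_{L,k}^{b|m}=\Psi_L^{b|m}\Big/\sum_{v\ne0}\mm_v^{\rho(v)+k+1},$$
where a nonpositive power is the unit ideal. This algebra is graded by the degree in each copy of $L$. When $b=1$, we record these degrees with variables $q,t_1,\dotsc,t_m$.

The algebras $Z_{L,k}=\cZ^{1|0}_{L,k}$ are the \emph{zonotopal algebras} of Holtz and Ron \cite{HR} and Ardila and Postnikov \cite{AP}. Their Hilbert series are determined by the Tutte polynomial $T_L$ when $k\ge-2$. Ardila and Postnikov showed that they are not determined by the matroid when $k\le-6$ \cite[Proposition 4]{APc}.

The algebras $\cZ_{L,k}=\cZ^{1|1}_{L,k}$ are the \emph{superspace zonotopal algebras}. Their ideals are generated by the elements $v^{\rho(v)+k+1}$ and their differentials. Rhoades, Tewari, and Wilson computed the Hilbert series of $\cZ_{L,0}$ and conjectured that
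$$\Hilb(\cZ_{L,-1})=(1+t)^rq^{n-r}\,T_L\Big(\frac1{1+t},\frac1q\Big)$$
\cite[Theorem 1.1 and Conjecture 6.1]{RTW}. Crowley and Larson proved this using logarithmic differential forms \cite[Corollary 1.7]{CL}. Their description of $\cZ_{L,k}$ fails for $k\ge1$. In that range $\cZ_{L,k}$ has been regarded as poorly behaved \cite[Section 6.2]{RTW}, and it is replaced in \cite[Section 5.1]{CL} by a smaller quotient. We show that $\cZ_{L,k}$ itself has a simple Hilbert series.

\begin{theorem}\label{thm:one}
For every $k\ge0$, we have
$$\Hilb(\cZ_{L,k})=\sum_{S\subseteq E}q^{n-|S|}(1-q)^{|S|-\rk S}(1+t)^{\rk S}\,h_{r-\rk S},$$
where
$$h_d=1+(q+t)\sum_{a=1}^k\sum_{j=0}^{d-1}\binom{d+a-1}{a+j}\binom{a+j-1}{j}q^{a-1}t^j.$$
\end{theorem}

The top anticommutative piece of $\cZ^{1|m}_{L,k}$ is $Z_{L,k-m}$. Together with the cases $m=0,1$, this suggests that the Hilbert series of $\cZ^{1|m}_{L,k}$ should be combinatorial whenever $k\ge m-2$. That turns out to be false for every $m\ge3$. Our main result gives the complete answer.

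\begin{theorem}\label{thm:main}
The multigraded Hilbert series of $\cZ^{b|m}_{L,k}$ depends only on the matroid of $L$ in each of the following cases:
\begin{enumerate}
\item $b=1$ and $k\ge m-1$;
\item $b=1$, $k=m-2$, and $m\le2$;
\item $b=0$ and $k\ge m-3$.
\end{enumerate}
For every other $(b,m,k)$, there are two arrangements with the same matroid whose algebras $\cZ^{b|m}_{L,k}$ have different dimensions.
\end{theorem}

Case (3) is degenerate, as only vectors with $\rho(v)\le2$ impose relations. The other two cases share a formula. Let $s_\lambda(q|t)=\sum_\mu s_\mu(q)s_{\lambda'/\mu'}(t_1,\dotsc,t_m)$ be the hook Schur polynomial \cite{BR}, and set $\theta=(1+t_1)\dotsm(1+t_m)$.

\begin{theorem}\label{thm:formula}
In cases (1) and (2) of Theorem~\ref{thm:main}, we have
\begin{equation}\label{eq:formula}
\Hilb(\cZ^{1|m}_{L,k})=\sum_{S\subseteq E}q^{n-|S|}(1-q)^{|S|-\rk S}\,\theta^{\rk S}\,h_{r-\rk S},
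\end{equation}
where $h_0=1$. In case (1), $h_d=\sum_{\lambda_1\le k}s_\lambda(1^d)s_\lambda(q|t)$ for $d\ge1$. In case (2), $h_d$ is $(-1/q)^d$, $(-t_1/q)^d$, or $(1-t_1t_2/q)^d$, according as $m$ is $0$, $1$, or $2$.
\end{theorem}

The right side of \eqref{eq:formula} is determined by $T_L$. Case (2) with $m=0$ is the formula of Holtz and Ron for the internal zonotopal algebra, and case (2) with $m=1$ is the formula of Crowley and Larson. Our proof uses neither of them.

\medskip

Following \cite{CL}, we work on the \emph{augmented wonderful variety} $W_L$ of \cite{BHMPW}. It is a blow-up $\pi\colon W_L\to\P$ of the projective completion $\P=\P(L\oplus\C)$ of $L$. It carries a line bundle $\OO(1,\dotsc,1)$ and a divisor $\alpha$, whose definitions we recall in Section~\ref{sec:geometry}. In place of the log cotangent bundle, we use the pullback of the rank $r$ tautological quotient bundle $\cQ$ on $\P$. This removes the hypothesis $k\le0$ from the description in \cite[Theorem 1.5]{CL}.

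\begin{theorem}\label{thm:sections}
For all $m\ge0$ and $k\in\mathbb Z$, the dual of $\cZ^{1|m}_{L,k}$ is
$$H^0\big(W_L,\OO(1,\dotsc,1)(k\alpha)\otimes\pi^*(\wedge^\bullet\cQ^*)^{\otimes m}\big).$$
\end{theorem}

As $\wedge^j\cQ^*\cong\wedge^{r-j}\cQ\otimes\OO(-1)$, we are led to study the Schur functors $\Sc_\nu\cQ$ for partitions $\nu$ with at most $m$ columns, twisted by $(k-m)\alpha$. The following result explains the break at $m=3$.

\begin{theorem}\label{thm:schur}
If $k\ge-1$, or if $k=-2$ and $\nu_3\le2$, then the Hilbert series of
$$H^0\big(W_L,\OO(1,\dotsc,1)(k\alpha)\otimes\pi^*\Sc_\nu\cQ\big)$$
depends only on the matroid of $L$. For $k=-2$ and $\nu=(3,3,3)$, there are two arrangements of $15$ hyperplanes in $\C^{12}$ with the same matroid for which these spaces have different dimensions.
\end{theorem}

When $k\ge-1$, the higher cohomology vanishes. When $k=-2$, there is usually an $H^1$, and most of our work goes into computing it. We express it in terms of chains on the independence complex, and then in terms of cohomology on Grassmannians. This step is an instance of Kempf collapsing \cite{Weyman}, which Berget and Fink applied to arrangements in \cite{BF}. Bott's theorem then shows that the dimension of $H^1$ is combinatorial unless $\nu$ contains a $3\times3$ square. For the square itself, $H^1$ detects the logarithmic form which distinguishes Ziegler's two arrangements of nine lines \cite{Ziegler}.

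\section{Geometry of the quotient bundle}\label{sec:geometry}

For $S\subseteq E$, let $L_S$ be the common kernel of the $x_i$ with $i\in S$. The contraction $L/i$ is the arrangement induced on $L_{\{i\}}$ by the other forms, and the deletion $L\setminus i$ is obtained by omitting $x_i$. Write $\widehat L=L\oplus\C e_0$, and let $x_0$ be the coefficient of $e_0$, so $L$ is the chart $x_0=1$ of $\P=\P\widehat L$.

The variety $W_L$ is obtained by blowing up the subspaces $\P L_F$ of the hyperplane at infinity, for all proper flats $F$, starting with the smallest subspaces. Let $D_F$ be the divisor corresponding to $F$. Set
$$\alpha=\sum_FD_F,\qquad y_i=\sum_{F\not\ni i}D_F,\qquad \OO(1,\dotsc,1)=\OO(y_1+\dotsb+y_n).$$
We use the following facts, see \cite[Section 2.2]{CL}. The divisor $\alpha$ is the pullback of the hyperplane at infinity. If $i$ is a loop, then $y_i=0$. Otherwise $x_i$ is a section of $\OO(y_i)$ with zero scheme $W_{L/i}$. On this subvariety $y_i$ restricts to $0$, and $\alpha$ and the other $y_j$ restrict to the divisors with the same names.

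\subsection{Sections}

Given $v\ne0$, choose a basis $e_1=v,e_2,\dotsc,e_r$ of $L$, with dual basis $z_1,\dotsc,z_r$. Let $\gamma(\tau)\in GL(L)$ multiply $e_1$ by $\tau^{-1}$ and fix $e_2,\dotsc,e_r$. For an element $s$ of a rational representation $X$ of $GL(L)$, let $\deg_vs$ be the degree of the Laurent polynomial $\gamma(\tau)s$. Thus $\deg_vz_1=1$ and $\deg_ve_1=-1$. If $\gamma'$ comes from another basis, then $\gamma'(\tau)\gamma(\tau)^{-1}$ has an invertible limit as $\tau\to\infty$, so $\deg_v$ is well defined. For fixed $s$, the condition $\deg_vs\le a$ is closed in $v\ne0$. Set
$$X^{\le k}=\{s\in X:\deg_vs\le\rho(v)+k\text{ for all }v\ne0\}.$$
This construction commutes with direct sums, and
\begin{equation}\label{eq:twist}
(X\otimes\det L^*)^{\le k}=X^{\le k-1}\otimes\det L^*.
\end{equation}

The graded dual of $\Psi^{b|m}_L$ is $\Psi^{b|m}_{L^*}$. The ideal $\mm_v^{a+1}$ is spanned by the monomials of total degree greater than $a$ in the copies of $e_1$. Its annihilator is therefore $\{s:\deg_vs\le a\}$, and so
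\begin{equation}\label{eq:inverse}
(\cZ^{b|m}_{L,k})^*=(\Psi^{b|m}_{L^*})^{\le k}.
\end{equation}

For a rational representation $N$ of $GL(L)$, set $C_{L,k}(N)=(\Sym L^*\otimes N)^{\le k}$, graded by the degree in $\Sym L^*$. Let $\cQ_N$ be the bundle associated to $\cQ=(\widehat L\otimes\OO)/\OO(-1)$ and $N$. For example, $\cQ_N=\Sc_\nu\cQ$ if $N=\Sc_\nu L$. The map $L\otimes\OO\to\cQ$ is an isomorphism over $L$, so the sections of $\cQ_N$ over $L$ are $\Sym L^*\otimes N$. The next result is proved in \cite[Section 3]{CL} when $N$ is trivial.

\begin{proposition}\label{prop:sections}
For any integers $a_F$, the space $H^0(W_L,\OO(\sum a_FD_F)\otimes\pi^*\cQ_N)$ consists of the $s\in\Sym L^*\otimes N$ with $\deg_vs\le a_F$ for every proper flat $F$ and every nonzero $v\in L_F$.
\end{proposition}

\begin{proof}
Let $\ord$ be the order of vanishing at the point $[v]\in\P L\subset\P$. The functions $1/z_1$ and $z_i/z_1$ for $i\ge 2$ are local coordinates there, so $-\ord f$ is the degree of $f$ in $z_1$ for any polynomial $f$. Near $[v]$, the bundle $\cQ$ has the frame $-e_0,e_2,\dotsc,e_r$, and $-e_0=\sum z_ie_i$ over $L$. This frame differs from $z_1e_1,e_2,\dotsc,e_r$ by a unipotent matrix with entries in the valuation ring of $\ord$, so we may compute orders in the latter frame.

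Write $s=\sum f_c\otimes n_c$, where the $n_c$ form a basis with $\gamma(\tau)n_c=\tau^{w_c}n_c$. The coordinates of $s$ in the latter frame are $f_cz_1^{w_c}$, so $-\ord s=\deg_vs$. For general $v\in L_F$, the order of $s$ at $[v]$ is its order along $\P L_F$, which is the order of $\pi^*s$ along $D_F$. The result follows because $\deg_vs\le a_F$ is a closed condition.
\end{proof}

In particular,
\begin{equation}\label{eq:C}
C_{L,k}(N)=H^0(W_L,\OO(1,\dotsc,1)(k\alpha)\otimes\pi^*\cQ_N).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
Combine \eqref{eq:inverse} with \eqref{eq:C} for $N=(\wedge^\bullet L^*)^{\otimes m}$.
\end{proof}

\begin{remark}
Crowley and Larson ask for generators of the ideal which they define using logarithmic forms \cite[Section 5.1]{CL}. A similar computation provides them. If $L_F=\{z_{d+1}=\dotsb=z_r=0\}$, then $dz_1/z_1,\dotsc,dz_d/z_1,dz_{d+1},\dotsc,dz_r$ is a frame for the log cotangent bundle at the generic point of $D_F$. In this frame, the pole order of a polynomial form is its total degree in $z_1,\dotsc,z_d,dz_1,\dotsc,dz_d$. Their ideal is therefore $\sum_F(\sum_{v\in L_F}\mm_v)^{n-|F|+k+1}$.
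\end{remark}

\subsection{Vanishing theorems}

Set $\cF=\pi_*\OO(1,\dotsc,1)$. From now on, $I$ always denotes an independent subset of $E$, and $\P_I=\P(L_I\oplus\C e_0)$.

\begin{lemma}\label{lem:filtration}
We have $R^p\pi_*\OO(1,\dotsc,1)=0$ for $p>0$. The sheaf $\cF$ has a $\mathbb G_m$-equivariant filtration with one graded piece $\OO_{\P_I}$ for each $I$. The grading on this piece is shifted by an integer $\delta(I)$, and
\begin{equation}\label{eq:shifts}
\sum_Iq^{\delta(I)}w^{|I|}=\sum_{S\subseteq E}q^{n-|S|}(1-q)^{|S|-\rk S}w^{\rk S}.
\end{equation}
\end{lemma}

\begin{proof}
For $E'\subseteq E$, set $y_{E'}=\sum_{i\in E'}y_i$. We prove the statement for $\OO(y_{E'})$ by induction on $|E'|$, with $I$ and $S$ running over subsets of $E'$ and with $n$ replaced by $|E'|$. For $E'=\emptyset$, it says that $R\pi_*\OO=\OO$. Removing a loop from $E'$ changes neither $y_{E'}$ nor the right side of \eqref{eq:shifts}. If $i\in E'$ is not a loop, push forward the sequence
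$$0\to\OO(y_{E'\setminus i})\xrightarrow{x_i}\OO(y_{E'})\to\OO_{W_{L/i}}(y_{E'\setminus i})\to0.$$
The first term accounts for the sets $I$ and $S$ which avoid $i$, with an extra factor of $q$. The last term accounts for those which contain $i$, with an extra factor of $w$.
\end{proof}

We recall Bott's theorem \cite[Corollary 4.1.9]{Weyman}. Let $\cR\subset U\otimes\OO$ be the tautological subbundle on a Grassmannian, and consider $\Sc_\mu(U/\cR)\otimes\Sc_\beta\cR$. Subtract $(1,2,3,\dotsc)$ from the concatenation $(\mu,\beta)$. If the result has a repeated entry, then all cohomology vanishes. Otherwise, suppose that a permutation of length $p$ sorts it into the decreasing sequence $\kappa-(1,2,3,\dotsc)$. Then the only cohomology is $H^p=\Sc_\kappa U$.

\begin{proposition}\label{prop:vanishing}
For $k\ge-1$ and any partition $\nu$, the sheaves $\OO_{\P_I}\otimes\Sc_\nu\cQ(k)$ and $\cF\otimes\Sc_\nu\cQ(k)$ have no higher cohomology.
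\end{proposition}

\begin{proof}
We have $\cQ|_{\P_I}\cong\cQ_I\oplus\OO^{|I|}$, where $\cQ_I$ is the quotient bundle of $\P_I$. So the restriction of $\Sc_\nu\cQ(k)$ is a sum of bundles $\Sc_\mu\cQ_I(k)$ with $\mu$ a partition. The sequence $(\mu,-k)$ is either weakly decreasing or ends in $(0,1)$, and in both cases Bott's theorem gives the vanishing. The claim for $\cF$ follows from Lemma~\ref{lem:filtration}.
\end{proof}

\subsection{A linear resolution}

Let $X=\bigoplus_{p\ge0}X_p$ be a module over $\wedge^\bullet\widehat L$ on which $\widehat L$ lowers degrees by one. It defines a complex $\widetilde X$ on $\P$, with $X_p\otimes\OO(-p)$ in homological degree $p$, whose differential at $[u]$ is the action of $u$. We will resolve $\cF$ by such a complex. The sheaf $\cF$ is a twist of the product of the ideals $(x_0,x_i)$. Products of linear ideals have linear resolutions by \cite{CH}, and explicit ones are constructed in \cite{CT}. We give a direct argument for the form that we need.

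Choose general $\epsilon_1,\dotsc,\epsilon_n\in\C$ and set $\tilde x_i=x_i-\epsilon_ix_0$. A collection of the affine hyperplanes $\{x_i=\epsilon_i\}$ has a common point if and only if it is indexed by an independent set. So for each $I$ we can choose $u_I\in e_0+L$ with $\tilde x_i(u_I)=0$ if and only if $i\in I$.

Let $B$ have a basis of symbols $[J,I]$ with $J\subseteq I$, in degree $|J|$. For $u\in\widehat L$, set
$$u\cdot[J,I]=\sum_{i\in J}(-1)^{|\{j\in J:\,j<i\}|}\Big(x_0(u)[J\setminus i,I\setminus i]-\tilde x_i(u)[J\setminus i,I]\Big).$$
The signs give $u^2=0$, so $B$ is a module over $\wedge^\bullet\widehat L$.

\begin{lemma}\label{lem:resolution}
The complex $\widetilde B$ is a resolution of $\cF$.
\end{lemma}

\begin{proof}
Filter $\widetilde B$ by $|I|$. The graded pieces are sums of Koszul complexes on the independent forms $(\tilde x_i)_{i\in I}$. So $\widetilde B$ resolves a sheaf $\cF'$, which has the same Hilbert polynomial as $\cF$ by Lemma~\ref{lem:filtration}.

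The polynomials $s_I=\prod_{i\notin I}(x_i-\epsilon_i)$ are sections of $\cF$ by \eqref{eq:C}. They satisfy $s_{I\setminus i}=(x_i-\epsilon_i)s_I$, and $\cF$ is torsion-free, so $[\emptyset,I]\mapsto s_I$ defines a map $\cF'\to\cF$. They are linearly independent, as $s_{I'}(u_I)\ne0$ exactly when $I\subseteq I'$. By Lemma~\ref{lem:filtration}, $\cF$ is globally generated and $h^0(\cF)$ is the number of independent sets. Hence $\cF'\to\cF$ is surjective, and so it is an isomorphism.
\end{proof}

\subsection{The case $k=-2$}\label{ssec:minus2}

To treat all partitions at once, fix a finite-dimensional vector space $U$ and set
$$\cG=\Sym(\cQ\otimes U)=\bigoplus_\nu\Sc_\nu\cQ\otimes\Sc_\nu U.$$
By \eqref{eq:C}, the multiplicity space of $\Sc_\nu U$ in $H^0(\P,\cF\otimes\cG(k))$ is $C_{L,k}(\Sc_\nu L)$. The spaces below are polynomial representations of $GL(U)$ which are finite-dimensional in each degree. We write $\ch$ for the character, and we set $\sigma=\ch\Sym U$. Lemma~\ref{lem:filtration} gives the equivariant Euler characteristic
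\begin{equation}\label{eq:euler}
\chi(\P,\cF\otimes\cG(k))=\sum_I\sigma^{|I|}\,\chi\big(\P_I,\Sym(\cQ_I\otimes U)(k)\big).
\end{equation}
The last factor depends on $L$ and $I$ only through $r-|I|$.

Let $A=\Sym(\widehat L\otimes U)$ and $G_j=A\otimes\wedge^jU$. Let $u\in\widehat L$ act on $G$ as the $A$-linear derivation which sends $f\in U$ to $u\otimes f\in A$. Then $\widetilde G$ is the Koszul resolution of $\cG$. Let $\widehat L$ act on $B\otimes G$ by the signed Leibniz rule, and define a complex
$$K=(B\otimes G)/L(B\otimes G),$$
whose differential is the action of $e_0$.

As a module over $\wedge^\bullet L$, $B$ is the sum of the cyclic modules $\wedge^\bullet(L/L_I)$ generated by the elements $[I,I]$. Therefore
\begin{equation}\label{eq:K}
K_p=\bigoplus_I\,[I,I]\otimes(G/L_IG)_{p-|I|}.
\end{equation}
We may compute the differential on the summand for $I$ using $u_I$ instead of $e_0$. This shows that it is a sum $\partial+\partial'$. Here $\partial$ is the simplicial boundary map of the independence complex, combined with the quotient maps $G/L_IG\to G/L_{I\setminus i}G$, and it preserves the degree $j$ in $G$. The map $\partial'$ preserves $I$ and lowers $j$ by one.

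\begin{lemma}\label{lem:defect}
There are virtual characters $\eta_0,\eta_1,\dotsc$, independent of $L$, such that
$$\ch H^0(\P,\cF\otimes\cG(-2))=\sum_I\sigma^{|I|}\eta_{r-|I|}+\sum_{p<r}(-1)^{r-1-p}\ch H_p(K).$$
\end{lemma}

\begin{proof}
Suppose that $r\ge1$. The sheaf $\cF\otimes\cG(-2)$ has a resolution with terms $(B\otimes G)_p\otimes\OO(-p-2)$. These have cohomology only in degree $r$, and only when $p\ge r-1$. So $H^i(\cF\otimes\cG(-2))=0$ for $i\ge2$, and by Serre duality
$$H^1(\cF\otimes\cG(-2))\cong\operatorname{coker}\big(\widehat L\otimes(B\otimes G)_r\to(B\otimes G)_{r-1}\big)=\operatorname{coker}(K_r\to K_{r-1}).$$
These conclusions hold trivially for $r=0$. Taking the Euler characteristic of the complex $\operatorname{coker}(K_r\to K_{r-1})\to K_{r-2}\to\dotsb\to K_0$ gives
$$\ch H^1(\cF\otimes\cG(-2))=\sum_{p\le r-2}(-1)^{r-p}\ch K_p+\sum_{p<r}(-1)^{r-1-p}\ch H_p(K).$$
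By \eqref{eq:K}, a set $I$ with $d=r-|I|$ contributes $\sum_{j\le d-2}(-1)^{d-j}\ch(G/L_IG)_j$ to the first sum. Choosing a complement to $L_I$ in $\widehat L$ shows that this is $\sigma^{|I|+1}$ times a virtual character which depends only on $d$. Now add \eqref{eq:euler}.
\end{proof}

It remains to understand $H_p(K)$ for $p<r$. For a vector space $R$, consider the complex
\begin{equation}\label{eq:Y}
\Big(\bigoplus_I\Sym\big((L/L_I)\otimes R\big),\ \partial\Big)
\end{equation}
of modules over $\Sym(L\otimes R)$, with homological degree $|I|$. The forms $x_i$ identify $L/L_I$ with $\C^I$, so this complex of vector spaces is graded by $\mathbb N^E$. Its piece of multidegree $(a_i)$ with support $J$ is the tensor product of $\bigotimes_i\Sym^{a_i}R$ with the chain complex spanned by the sets $I\supseteq J$. If $J$ is independent, the latter is the reduced chain complex of the independence complex of the contraction by $J$. That complex is shellable \cite{Bjorner}, so it has homology only for $|I|=r$. Call this homology group $\Gamma_J$, and set $\Gamma_J=0$ if $J$ is dependent.

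Thus \eqref{eq:Y} is exact except in degree $r$, where its homology is a finitely generated graded module $Y_L(R)$. Set
$$M_i(R)=\operatorname{Tor}_i^{\Sym(L\otimes R)}(Y_L(R),\C),$$
a polynomial representation of $GL(R)$.

For $0\le j\le\dim U$, let $\Gr_j$ be the Grassmannian of codimension $j$ subspaces of $U$, with tautological subbundle $\cR$ and $\OO(1)=\det(U/\cR)$. Set $\cY=(A\otimes\OO)\otimes_{\Sym(L\otimes\cR)}Y_L(\cR)$. Since $A\otimes\OO$ is locally free over $\Sym(L\otimes\cR)$, the equivariant minimal free resolution of $Y_L(R)$ gives a finite resolution
\begin{equation}\label{eq:minres}
\dotsb\to M_1(\cR)\otimes A\to M_0(\cR)\otimes A\to\cY\to0
\end{equation}
whose differentials strictly raise the degree in $A$.

We need the following case of Bott's theorem. If $j\ge1$ and $\beta$ is a partition, then $\Sc_\beta\cR\otimes\OO(1)$ has cohomology only if there is some $c\ge0$ with $\beta_{c+1}\le c+1$ and, if $c>0$, $\beta_c\ge j+c+1$. In that case its only cohomology is
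\begin{equation}\label{eq:bott}
H^{cj}=\Sc_\kappa U,\qquad\kappa=(\beta_1-j,\dotsc,\beta_c-j,\underbrace{c+1,\dotsc,c+1}_{j},\beta_{c+1},\dotsc).
\end{equation}

\begin{lemma}\label{lem:spectral}
There is a $GL(U)$-equivariant spectral sequence converging to the homology of $K$ whose first page is the sum of the groups $H^d(\Gr_j,\cY(1))$, placed in total degree $r-d+j$. Its differentials strictly decrease $j$.
\end{lemma}

\begin{proof}
Filter $K$ by $j$. We must compute the homology of $\bigoplus_I(G/L_IG)_j$ with respect to $\partial$. Let $\mathcal A_I$ be the quotient of $A\otimes\OO_{\Gr_j}$ by the ideal generated by $L_I\otimes\cR$. We claim that $\mathcal A_I(1)$ has no higher cohomology, and that the map $G_j=H^0(A\otimes\OO(1))\to H^0(\mathcal A_I(1))$ identifies the target with $(G/L_IG)_j$.

This is clear for $j=0$. For $j\ge1$, use the Koszul resolution of $\mathcal A_I(1)$, whose $i$th term is $\wedge^i(L_I\otimes\cR)\otimes A\otimes\OO(1)$. It is a sum of bundles $\Sc_\beta\cR\otimes\OO(1)$ with $|\beta|=i$. If $c\ge1$ in \eqref{eq:bott}, then $i-cj\ge c(c+1)\ge2$. So the only contributions to the hypercohomology in degrees at least $-1$ are $H^0$ of the terms with $i=0,1$. These are $A\otimes\wedge^jU$ and $L_I\otimes A\otimes\wedge^{j+1}U$. The map between them is induced by the inclusion of $H^0(\cR(1))=\wedge^{j+1}U$ in $U\otimes\wedge^jU$, so it is the action of $L_I$ on $G$. This proves the claim.

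The complex $\bigoplus_I\mathcal A_I$ is obtained from \eqref{eq:Y} by flat base change, so it is a right resolution of $\cY$. By the claim, the homology of $\bigoplus_I(G/L_IG)_j$ at $|I|=r-d$ is $H^d(\Gr_j,\cY(1))$.
\end{proof}

\begin{proposition}\label{prop:square}
If $\Sc_\nu U$ occurs in $H_p(K)$ for some $p<r$, then $\nu_3\ge3$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:spectral}, $\Sc_\nu U$ occurs in $H^d(\Gr_j,\cY(1))$ for some $d>j$. We have $j\ge1$, because $\Gr_0$ is a point. By \eqref{eq:minres}, $\Sc_\nu U$ occurs in $H^{d+i}(M_i(\cR)\otimes\OO(1))\otimes A$ for some $i\ge0$. Hence $\nu$ contains a partition $\kappa$ as in \eqref{eq:bott} with $cj=d+i>j$. Then $c\ge2$, and the first $c+j\ge3$ parts of $\kappa$ are at least $c+1\ge3$.
\end{proof}

For the smallest partition with $\nu_3\ge3$, we can compute the correction term exactly after adding coloops. Define $\mu_2(L)$ and $\mu_{11}(L)$ to be the multiplicities of $\Sym^2R$ and $\wedge^2R$ in $M_0(R)$, where $\dim R=2$.

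\begin{proposition}\label{prop:coloops}
Let $L=L'\oplus\C^6$ be obtained from an arrangement $L'$ by adding six coloops. Then
$$\dim C_{L,-2}(\Sc_{(3,3,3)}L)-9\mu_2(L')-5\mu_{11}(L')$$
depends only on the matroid of $L'$.
\end{proposition}

\begin{proof}
The complex \eqref{eq:Y} of a direct sum is the tensor product of the complexes of the summands. For a single coloop, its homology is $\Sym^{>0}R$, which is generated by $R$. So $M_0(R)$ is the tensor product of $R^{\otimes6}$ with the corresponding space for $L'$, and every $M_i(R)$ lives in degrees at least $6$.

Take $\dim U=3$, and consider the $\Sc_{(3,3,3)}U$-isotypic part of the spectral sequence in Lemma~\ref{lem:spectral}. For $j=3$, we have $\cR=0$ and $\cY=0$. For $j=2$, $\cR$ is a line bundle, and \eqref{eq:bott} gives only partitions $(\beta_1-2,2,2)$ with $\beta_1\ge6$. These are not contained in $(3,3,3)$, so the terms with $j\ge2$ vanish. The terms with $j=0$ lie in total degree $r$. As $\Gr_1=\P^2$, the only term of total degree less than $r$ is $H^2(\Gr_1,\cY(1))$, in degree $r-1$, and no differential enters or leaves it.

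The functor $H^2$ is right exact on $\P^2$, so this group is the cokernel of
$$H^2(M_1(\cR)\otimes\OO(1))\otimes A\to H^2(M_0(\cR)\otimes\OO(1))\otimes A.$$
By \eqref{eq:bott}, $H^2(\Sc_\beta\cR\otimes\OO(1))$ is $\Sc_{(\beta_1-1,\beta_2-1,3)}U$ if $\beta_2\ge4$, and it is zero otherwise. So the copies of $\Sc_{(3,3,3)}U$ on both sides come from $\beta=(4,4)$ and have degree zero in $A$. The map raises the degree in $A$, so it vanishes on them.

Thus the correction term in Lemma~\ref{lem:defect} contains $\Sc_{(3,3,3)}U$ as many times as $M_0(R)$ contains $\Sc_{(4,4)}R$. By Pieri's rule this number is $9\mu_2(L')+5\mu_{11}(L')$, since the skew shapes $(4,4)/(2)$ and $(4,4)/(1,1)$ have $9$ and $5$ standard tableaux.
\end{proof}

\section{Superspace zonotopal algebras}

\subsection{Deletion-contraction sequences}

Suppose that $i$ is neither a loop nor a coloop. Choose a complement to $H=L_{\{i\}}$, so $GL(H)\subset GL(L)$. For every $N$ and $k$, there is an exact sequence
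\begin{equation}\label{eq:delcon}
0\to C_{L\setminus i,k}(N)\xrightarrow{x_i}C_{L,k}(N)\to C_{L/i,k}(N|_{GL(H)}),
\end{equation}
in which the last map restricts polynomials to $H$. That map is well defined because it is induced by a $GL(H)$-equivariant map, and for $v\in H$ we can take $\gamma(\tau)\in GL(H)$. Exactness follows from $\deg_v(x_is)=\deg_vx_i+\deg_vs$.

\begin{proposition}\label{prop:exact}
Let $N=\Sc_\nu L$. If $k\ge-1$, or if $k=-2$ and $\nu_3\le2$, then the last map in \eqref{eq:delcon} is surjective.
\end{proposition}

\begin{proof}
Choose $U$ with $\Sc_\nu U\ne0$, and set $c_L=\ch C_{L,k}(\Sym(L\otimes U))$. Our sequence is the multiplicity space of $\Sc_\nu U$ in the sequence for $\Sym(L\otimes U)$. This representation restricts to $\Sym(H\otimes U)\otimes\Sym U$, so the cokernel of the last map has character
$$\sigma c_{L/i}+c_{L\setminus i}-c_L.$$
An expression of the form $\sum_I\sigma^{|I|}\eta_{r-|I|}$ contributes zero to this, as one sees by separating the sets $I$ according to whether they contain $i$. If $k\ge-1$, then $c_L$ has this form by Proposition~\ref{prop:vanishing} and \eqref{eq:euler}. If $k=-2$, then by Lemma~\ref{lem:defect} and Proposition~\ref{prop:square} it has this form up to Schur polynomials $s_\lambda$ with $\lambda_3\ge3$. The product of such a Schur polynomial with $\sigma$ involves only partitions containing $\lambda$, so $\Sc_\nu U$ does not occur in the cokernel.
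\end{proof}

In particular, by \eqref{eq:twist}, the deletion-contraction sequence of \cite[Theorem 1.6]{CL} for the dual of $\cZ_{L,k}$ exists and is short exact for every $k\ge-1$.

\subsection{Hilbert series}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Set $N=(\wedge^\bullet L^*)^{\otimes m}\cong(\wedge^\bullet L)^{\otimes m}\otimes(\det L^*)^{\otimes m}$, so the dual of $\cZ^{1|m}_{L,k}$ is $C_{L,k}(N)=H^0(\P,\cF\otimes\cQ_N(k))$.

In case (1), Lemma~\ref{lem:filtration} and Proposition~\ref{prop:vanishing} give
$$\Hilb(\cZ^{1|m}_{L,k})=\sum_Iq^{\delta(I)}\theta^{|I|}\,\Hilb H^0\big(\P_I,(\wedge^\bullet\cQ_I^*)^{\otimes m}(k)\big).$$
Let $d=r-|I|$. If $d=0$, the last factor is $1$. If $d\ge1$, the proof of Proposition~\ref{prop:sections} identifies this space of sections with the set of $s\in\Psi^{1|m}_{L_I^*}$ such that $\deg_vs\le k$ for all nonzero $v\in L_I$. This is a subrepresentation for $GL(L_I)$, and it contains a given copy of $\Sc_\lambda L_I^*$ if and only if $\lambda_1\le k$. By the Cauchy identities, $\Sc_\lambda L_I^*$ has graded multiplicity $s_\lambda(q|t)$ in $\Psi^{1|m}_{L_I^*}$. So the last factor is $h_d$, and \eqref{eq:formula} follows from \eqref{eq:shifts}.

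In case (2), the summands of $(\wedge^\bullet L)^{\otimes m}$ have at most two columns. So \eqref{eq:twist} and Proposition~\ref{prop:exact} give
$$\Hilb(\cZ^{1|m}_{L,k})=q\Hilb(\cZ^{1|m}_{L\setminus i,k})+\theta\Hilb(\cZ^{1|m}_{L/i,k})$$
when $i$ is neither a loop nor a coloop. The right side of \eqref{eq:formula} satisfies the same recursion, and loops affect neither side. We may therefore assume that $L=\C^r$ with its coordinate functions. The right side is then $(\theta+qh_1)^r$.

If $v\ne0$ has support $S$, then $\mm_v\subseteq\sum_{i\in S}\mm_{e_i}$, and $|S|+k+1>|S|(k+1)$ because $k\le0$. So the ideal of $\cZ^{1|m}_{L,k}$ is $\sum_i\mm_{e_i}^{k+2}$. The left side is thus the $r$th power of $0$, $1$, or $1+q+t_1+t_2$, for $m=0,1,2$ respectively. In each case this agrees with $(\theta+qh_1)^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
When $m=1$ and $\lambda\ne\emptyset$, the polynomial $s_\lambda(q|t)$ vanishes unless $\lambda$ is a hook $(a,1^j)$. In that case it is $(q+t)q^{a-1}t^j$, and $s_\lambda(1^d)=\binom{d+a-1}{a+j}\binom{a+j-1}{j}$. Now apply Theorem~\ref{thm:formula}.
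\end{proof}

\section{Dependence on the realization}

Consider an irreducible family of arrangements with constant matroid, and let $X$ be a finite-dimensional rational representation of $GL(L)$. The subspaces $L_F$ vary algebraically, so the conditions $\deg_vs\le n-|F|+k$ for $v\in L_F$ define a subbundle of $X$ for each $F$. Their intersection is $X^{\le k}$, so $\dim X^{\le k}$ is upper semicontinuous. By \eqref{eq:inverse}, to show that $\dim\cZ^{b|m}_{L,k}$ is not a matroid invariant, it is enough to find one summand $X$ of $\Psi^{b|m}_{L^*}$ and one family in which $\dim X^{\le k}$ is not constant.

\subsection{Ziegler's arrangements}

Given $p_1,p_2,p_3,p'_1,p'_2,p'_3\in\C^3$, consider the nine linear forms $\ell_{ij}=\det(p_i,p'_j,-)$. Let $L'\subset\C^9$ be the space of linear relations among them, which we make into an arrangement using the coordinate functions. We compare a \emph{general} choice of the six vectors with the \emph{special} choice
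$$p_i=(1,0,-a_i),\qquad p'_j=(0,1,-a'_j),\qquad a=(0,1,2),\qquad a'=(0,1,3),$$
for which $\ell_{ij}(w)=a_iw_1+a'_jw_2+w_3$. The only collinear triples among the points $(a_i,a_j')$ are the rows and columns, because no ordering of $0,1,3$ is an arithmetic progression. So in both cases the nine lines have triple points at the $p_i$ and $p'_j$, and only double points elsewhere. Hence the two arrangements $L'$ have the same matroid, of rank $6$.

Pairs of this kind are due to Ziegler, who showed that their modules of logarithmic forms differ \cite{Ziegler}. Yuzvinsky observed that they also differ in whether the relations of length three span $L'$ \cite[Example 2.2]{Yuz}; see \cite{DST} for the connection between these facts. Lemmas~\ref{lem:stress} and \ref{lem:log} are versions of their observations, and we include proofs.

Call a $3\times3$ matrix $\xi$ a \emph{dependency} if $\sum_j\xi_{ij}\ell_{ij}=0$ for each $i$ and $\sum_i\xi_{ij}\ell_{ij}=0$ for each $j$. Up to scaling, $L'$ has six vectors with support of size three, one for each row and column. Dependencies correspond to linear relations among these six vectors.

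\begin{lemma}\label{lem:stress}
There is a nonzero dependency in the special case, but not in the general case.
\end{lemma}

\begin{proof}
In the special case, take $\xi=(1,-2,1)^T(2,-3,1)$. For any dependency, there are scalars $\lambda_i,\lambda'_j$ with $\sum_j\xi_{ij}p'_j=\lambda_ip_i$ and $\sum_i\xi_{ij}p_i=\lambda'_jp'_j$. Then
$$\sum_i\lambda_i\,p_i\otimes p_i=\sum_{i,j}\xi_{ij}\,p_i\otimes p'_j=\sum_j\lambda'_j\,p'_j\otimes p'_j.$$
In the general case the six squares are linearly independent, so each $\lambda_i$ is zero. The $p'_j$ are also linearly independent, so $\xi=0$.
\end{proof}

Let $\Omega$ be the space of homogeneous polynomial maps $\Phi\colon\C^3\to(\C^3)^*$ of degree $6$ such that, for all $i$ and $j$, $\Phi(w)\in\C\ell_{ij}$ whenever $\ell_{ij}(w)=0$. Such a map vanishes wherever two of the lines meet. We write $\phi=\Phi/\prod\ell_{ij}$.

\begin{lemma}\label{lem:log}
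We have $\Omega\ne0$ in the special case and $\Omega=0$ in the general case.
\end{lemma}

\begin{proof}
In the special case, let $\xi$ be a nonzero dependency and set
$$\phi(w)=\frac1{w_1w_2}\sum_{i,j}\frac{\xi_{ij}}{\ell_{ij}(w)}\,\ell_{ij}.$$
When $w_2=0$, the value $\ell_{ij}(w)$ does not depend on $j$, so the sum vanishes. Similarly, it vanishes when $w_1=0$. Hence $\phi\prod\ell_{ij}$ is a polynomial, and it is a nonzero element of $\Omega$.

Now let $\Phi\in\Omega$ in the general case. On the line $\ell_{ij}=0$, $\Phi$ is $\ell_{ij}$ times a sextic which vanishes at $p_i$, at $p'_j$, and at four double points. The product of the other eight forms has double zeros at $p_i$ and $p'_j$ and simple zeros at those four points. So there is a scalar $\xi_{ij}$ such that the rational map $w\mapsto\ell_{ij}(w)\phi(w)$ takes the value $\xi_{ij}\ell_{ij}/(\tau\tau')$ at $\tau p_i+\tau'p'_j$.

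Fix $i$. Since $\Phi(p_i)=0$, the limit of $\tau^2\phi(p_i+\tau w)$ as $\tau\to0$ is $\Phi_1(w)/(\ell_{i1}\ell_{i2}\ell_{i3})(w)$, for a linear map $\Phi_1$ with $\Phi_1(p_i)=0$. Multiplying by $\ell_{ij}(w)$ and setting $w=p'_j$ gives
$$\xi_{ij}\ell_{ij}=\frac{\Phi_1(p'_j)}{\prod_{l\ne j}\det(p_i,p'_l,p'_j)}.$$
By Cramer's rule, $\sum_jp'_j/\prod_{l\ne j}\det(p_i,p'_l,p'_j)$ is a multiple of $p_i$. So $\sum_j\xi_{ij}\ell_{ij}=0$. The same argument at $p'_j$ shows that $\xi$ is a dependency, so $\xi=0$ by Lemma~\ref{lem:stress}. Then the sextic map $\Phi$ vanishes on nine lines, so it is zero.
\end{proof}

\subsection{Three sets of anticommuting variables}

The next lemma connects $\Omega$ to the correction term in Proposition~\ref{prop:coloops}.

\begin{lemma}\label{lem:mu}
In both the special and the general case, $\mu_{11}(L')=\dim\Omega$.
\end{lemma}

\begin{proof}
In this proof, label the nine forms $\ell_1,\dotsc,\ell_9$, and let $e_1,\dotsc,e_9$ be the standard basis of $\C^9$. By the multigrading on \eqref{eq:Y}, the multiplicity spaces of $R$ and $\wedge^2R$ in $Y_{L'}(R)$ are $\bigoplus_i\Gamma_{\{i\}}\otimes e_i$ and $\bigoplus_{i<j}\Gamma_{\{i,j\}}\otimes e_i\wedge e_j$. So $\mu_{11}(L')$ is the dimension of the cokernel of the map
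$$u\otimes\zeta\otimes e_i\mapsto\sum_{j\ne i}u_j\,\zeta|_j\otimes e_j\wedge e_i,\qquad u\in L',\ \zeta\in\Gamma_{\{i\}},$$
where $\zeta|_j$ is the part of the cycle $\zeta$ supported on bases containing $j$.

Let $|J|\le2$. The independent sets of $L'$ are the complements of the spanning sets of forms. So $\Gamma_J^*$ has a generator for each independent triple of forms avoiding $J$, and a relation for each spanning quadruple avoiding $J$. After a change of signs which does not depend on $J$, this is the presentation of the top degree of the Orlik--Solomon algebra of $\{\ell_i:i\notin J\}$. That algebra is isomorphic to the algebra generated by the forms $d\ell_i/\ell_i$ \cite[Section 3.5]{OT}. Hence $\Gamma_J^*$ is identified with the span $P_J$ of the functions $1/(\ell_a\ell_b\ell_c)$, over independent triples avoiding $J$. The dual of $\zeta\mapsto\zeta|_j$ is the inclusion $P_{\{i,j\}}\subseteq P_{\{i\}}$.

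The dual of the central zonotopal algebra of an arrangement is spanned by the products of those sets of forms whose complements span \cite[Proposition 4.5]{AP}. In top degree, this says that $P_J$ consists of the fractions $f/\prod_{i\notin J}\ell_i$ of degree $-3$ whose numerator vanishes at the triple points of $\{\ell_i:i\notin J\}$. In particular, $P_J$ is the set of elements of $P_\emptyset$ with no pole along $\ell_j$ for $j\in J$.

So the dual of the cokernel is the space of skew-symmetric $9\times9$ matrices $\omega$ with entries in $P_\emptyset$ such that $\sum_j\omega_{ij}u_j=0$ for all $u\in L'$, and such that $\omega_{ij}$ has no pole along $\ell_i$ or $\ell_j$. As $\C^9/L'=(\C^3)^*$, the first condition says that $\omega_{ij}=\det(\phi,\ell_i,\ell_j)$ for a unique $\phi\in P_\emptyset\otimes(\C^3)^*$. The second says that $\Phi=\phi\prod\ell_i$ is proportional to $\ell_i$ along $\ell_i=0$ for each $i$, i.e., that $\Phi\in\Omega$. Every element of $\Omega$ arises in this way, since it vanishes at the triple points.
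\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
The restriction of $\Sc_\nu L$ to $GL(H)$ is a sum of representations $\Sc_\mu H$ with $\mu\subseteq\nu$. So Proposition~\ref{prop:exact} and induction on $n$ reduce the first statement to arrangements which consist of loops and coloops. These are determined up to isomorphism by their matroids.

For the second statement, take $L=L'\oplus\C^6$. By Lemmas~\ref{lem:log} and \ref{lem:mu}, $\mu_{11}(L')$ is larger in the special case than in the general case. The number $\mu_2(L')$ is the dimension of the cokernel of a map which depends algebraically on $L'$, between spaces of constant dimension. So it is at least as large in the special case as in the general case. Now apply Proposition~\ref{prop:coloops}.
\end{proof}

\subsection{The remaining cases}

The next two lemmas use the idea of \cite[Section 3]{APc}, which is to choose a piece of the algebra on which only the vectors with minimal $\rho(v)$ impose conditions.

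\begin{lemma}\label{lem:linear}
For each $k\le-3$, there is an irreducible family with constant matroid in which $\dim(L^*)^{\le k}$ is not constant.
\end{lemma}

\begin{proof}
Write $k=-3-g$, and let $L$ be obtained by adding $g$ general linear forms to the arrangement $L'$. The matroid is the same in the special and general cases. Suppose that $v\ne0$ has support $S\subseteq\{1,\dotsc,9\}$ and is killed by exactly $c$ of the new forms, so $\rho(v)=|S|+g-c$. By generality, the space of vectors in $L'$ supported on $S$ has dimension at least $c+1$. Any four of the nine forms span, so $|S|\ge c+4$ unless $c=0$ and $|S|=3$.

Hence $\rho(v)+k\ge1$ unless $v$ is a multiple of one of the six vectors with support of size three, in which case $\rho(v)+k=0$. So $(L^*)^{\le k}$ is the annihilator of these six vectors. As $\dim L=6$, its dimension is that of the space of dependencies, and we conclude by Lemma~\ref{lem:stress}.
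\end{proof}

\begin{lemma}\label{lem:tworow}
For each $k\in\mathbb Z$, there is an integer $a\ge1$ and an irreducible family with constant matroid in which $\dim(\Sc_{(a,a)}L^*)^{\le k}$ is not constant.
\end{lemma}

\begin{proof}
We use the arrangements of \cite[Proposition 4]{APc}, in one dimension higher. Choose $g\ge4$ with $a=2g+k+1\ge1$. Take pairwise independent vectors $v_1,v_2,v_3$ in $L=\C^4$, and take $g$ general linear forms vanishing on each $v_i$. Three forms from one group are independent, and so are any four forms which are not all from one group. This holds whether or not the $v_i$ are linearly independent, so the matroid is constant. It also shows that $\rho(v_i)=2g$, and that $\rho(v)\ge3g-3>2g$ if $v$ is not a multiple of some $v_i$.

Every element of $\Sc_{(a,a)}L^*$ has $\deg_v\le a$, so only the $v_i$ impose conditions. View $\Sc_{(a,a)}L$ as the degree $a$ part of the Pl\"ucker ring generated by $\wedge^2L$. Its subspace on which $\gamma(\tau)$ acts by $\tau^{-a}$ is $X_v=(v\wedge L)^a\cong\Sym^a(L/v)$. So $(\Sc_{(a,a)}L^*)^{\le k}$ is the annihilator of $X_{v_1}+X_{v_2}+X_{v_3}$.

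If the $v_i$ are part of a basis, then the $X_{v_i}$ are sums of weight spaces for the corresponding torus. Any two meet in a line and all three meet in zero, so their sum has dimension $3\binom{a+2}2-3$.

If the $v_i$ span a plane $P$, choose a complement $P'$ and grade by the degree in $P'$. In degree zero, the three spaces $X_{v_i}$ are the same line $(\wedge^2P)^a$. In degree one, they are three planes in the $4$-dimensional space $(\wedge^2P)^{a-1}(P\wedge P')$. So their sum has dimension at most $3\binom{a+2}2-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cases (1) and (2) follow from Theorem~\ref{thm:formula}.

In case (3), $\mm_v^{m+1}=0$, so only vectors with $\rho(v)\le2$ contribute to the ideal. Embed $L$ in $\C^E$ using the $x_i$. These vectors are the relations of length at most two among the images of the standard basis vectors in $\C^E/L$. The matroid records which images are zero and which are proportional, and we can rescale the $x_i$ so that proportional nonzero images are equal. Two realizations of the matroid then contain the same set of vectors with $\rho(v)\le2$. The identity map on the span of this set extends to a linear isomorphism between them, which induces an isomorphism of the algebras.

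In all other cases, we exhibit a summand $X$ of $\Psi^{b|m}_{L^*}$ for which $\dim X^{\le k}$ is not constant in a family, using \eqref{eq:twist}.
\begin{itemize}
\item If $b\ge2$, take $X=\Sc_{(a,a)}L^*$ and use Lemma~\ref{lem:tworow}.
\item If $b=1$, $k=m-2$, and $m\ge3$, take $X=\Sym^dL^*\otimes\Sc_{(3,3,3)}L\otimes(\det L^*)^{\otimes m}$ for a suitable $d$, and use the family in the proof of Theorem~\ref{thm:schur}. This is a summand because $\Sc_{(3,3,3)}L\subseteq(\wedge^3L)^{\otimes3}$.
\item If $b=1$ and $k\le m-3$, take $X=L^*\otimes(\det L^*)^{\otimes m}$ and use Lemma~\ref{lem:linear}.
\item If $b=0$ and $k\le m-4$, take $X=L^*\otimes(\det L^*)^{\otimes(m-1)}$ and use Lemma~\ref{lem:linear}. \qedhere
\end{itemize}
\end{proof}

\end{document}
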